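\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoI}{Theorem I}
\newtheorem*{theoII}{Theorem II}
\newtheorem*{theoIII}{Theorem III}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Continua that inscribe every quadrilateral]
{Plane continua with a $K_4$ minor inscribe every quadrilateral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 54F15; Secondary 54F50, 05C10, 55M25, 55R80}

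\keywords{square peg problem, rectangular peg problem, inscribed quadrilateral,
plane continua, series-parallel graphs, winding number.}

\begin{abstract}
We prove that every topological copy of the complete graph $K_4$ in the plane
contains a similar copy of every set of four points. In particular it contains
the vertices of a square and of a rectangle of every aspect ratio. No regularity
is assumed, and the vertices and edges of $K_4$ may be replaced by arbitrary
continua. The result is sharp in two ways. A planar graph, or a locally connected
plane continuum without cut points, has this property in all its embeddings only
if it contains $K_4$. And every one-dimensional plane continuum has an embedding
that avoids a given polygon with five or more vertices, which answers a question
of Morales-Fuentes and Villanueva-Segovia.
\end{abstract}

\maketitle

\section{Introduction}

Toeplitz asked in 1911 whether the vertices of some square can be found on every
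Jordan curve. This is the square peg problem, and it is still unsolved; see the
survey~\cite{Matschke}. The rectangular peg problem asks for more, namely for a
rectangle of any prescribed aspect ratio.

The known positive answers all assume something about the geometry of the curve.
Squares exist on locally monotone curves~\cite{Stromquist} and on unions of two
graphs with Lipschitz constant less than one~\cite{Tao}. Greene and Lobb found
every rectangle~\cite{GLrect}, and then every cyclic quadrilateral~\cite{GLcyc},
on smooth curves. Asano and Ike found every rectangle on a class of curves that
includes the rectifiable ones~\cite{AI1} and those of finite $p$-variation with
$p<2$~\cite{AI2,LiPan}.

For an arbitrary Jordan curve, triangles of every shape
exist~\cite{Meyerson80}, but no shape of quadrilateral is known to occur. Vaughan
showed that there is always some rectangle~\cite{Meyerson81}. Greene and Lobb
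recently showed that the aspect ratios that occur form a set of positive
measure~\cite{GLpos}, and this set depends on the curve. The difficulty is that
quadrilaterals found on smooth approximations may shrink to a point.

Morales-Fuentes and Villanueva-Segovia proposed a topological form of these
problems. A plane continuum \emph{inscribes} a polygon if each of its embeddings
into the plane contains the vertices of a similar copy of that polygon. They
proved that a rectangle of unspecified shape is present in every embedding of a
nondegenerate locally connected continuum other than the arc and the simple
triod~\cite{MV1}, and in every embedding of a plane separating
continuum~\cite{MV2}. At the end of~\cite{MV2} they ask whether separating
continua inscribe squares (Question~1) and prescribed rectangles (Question~2),
and whether a polygon with at least five vertices can always be avoided by a
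one-dimensional separating continuum (Question~6).

Behind these questions lies a basic one: which shapes can be forced by topology
alone? We know of no published example of a one-dimensional continuum that
inscribes a prescribed quadrilateral. For the circle the only candidates are the
isosceles trapezoids, by an observation of Pak (see the introduction
of~\cite{GLpos}). We show that this restriction disappears, together with the
need for regularity, once three spokes from a common center are added to the
circle. The resulting space is the complete graph $K_4$. We allow its vertices
and edges to be replaced by arbitrary continua, and then speak of a
\emph{$K_4$ minor} (Definition~\ref{def:minor}).

\begin{theoI}[Main result]
Every plane continuum with a $K_4$ minor inscribes every quadrilateral.
\end{theoI}

Here a quadrilateral is any set of four points; it need not be cyclic or convex.
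Theorem~I answers Questions~1 and~2 of~\cite{MV2} for all continua with a $K_4$
minor, among them the Sierpi\'nski gasket and carpet and some continua that
contain no arc. It does not settle them for the circle, so the square peg problem
itself remains open. The next two results show that both the hypothesis and the
number of vertices in Theorem~I are the right ones.

\begin{theoII}
Let $X$ be a nondegenerate plane continuum which is either a finite graph, or
locally connected and without cut points. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ contains a topological copy of $K_4$;
\item[(b)] $X$ inscribes every quadrilateral;
\item[(c)] $X$ inscribes some quadrilateral that is not contained in the union of
two parallel lines.
\end{enumerate}
\end{theoII}

\begin{theoIII}
No one-dimensional plane continuum inscribes a polygon with five or more
vertices.
\end{theoIII}

Theorem~III is the affirmative answer to Question~6 of~\cite{MV2}.

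Like Vaughan's argument, the proof of Theorem~I takes place in a space of pairs
of points. Two points on a triod can move around each other without colliding, so
that the vector between them makes a full turn; this is the classical Wu number
of the triod, see~\cite{Alkin}. We perform this motion at the inner vertex of a
plane $K_4$ and complete each pair to a copy of the given quadrilateral. If the
two added points are never on the graph at the same time, the full turn splits
into three integer contributions, one for each bounded face. For each face we
then transport the motion to the opposite vertex, far from that face, and find
that its contribution is zero. The transport uses the fact that the motions at
the two branch points of a theta curve are homologous, which is familiar from the
study of configuration spaces of graphs, see for instance~\cite{HKRS}. The
argument bounds the size of the quadrilateral from below, so nothing shrinks in
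the passage to arbitrary continua.

Section~\ref{sec:prelim} fixes the notation and prepares the polygonal graphs and
the cycles that we need. The three theorems are proved in Section~\ref{sec:main}.
Section~\ref{sec:end} draws a conclusion and lists some questions.

\section{Preliminaries}\label{sec:prelim}

In this section we define $K_4$ minors, approximate them by polygonal graphs, and
describe a cycle in the space of pairs of points of such a graph.

\subsection{Inscription and $K_4$ minors}

We identify $\R^2$ with $\C$. By a \emph{continuum} we mean a nonempty compact
connected metric space, and we call it a \emph{plane continuum} if it embeds in
$\C$. A \emph{polygon} is identified with its finite set of vertices. A
\emph{copy} of a polygon is its image under a similarity, and the copy is
\emph{direct} if the similarity has the form $\zeta\mapsto a+b\zeta$ with
$b\neq0$. As in~\cite{MV1,MV2}, a plane continuum $X$ \emph{inscribes} a polygon
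$P$ if $\gamma(X)$ contains a copy of $P$ for every embedding $\gamma:X\to\C$.

\begin{definition}\label{def:minor}
A \emph{model of $K_4$} in a space $X$ is a family of ten subcontinua of $X$,
\[
V_i\quad(0\le i\le3),\qquad E_{ij}=E_{ji}\quad(0\le i<j\le3),
\]
such that $E_{ij}$ meets $V_i$ and $V_j$, and all the other pairs of members of
the family are disjoint. We say that $X$ \emph{has a $K_4$ minor} if there is a
model of $K_4$ in $X$. If $X\subseteq\C$, the \emph{gap} of the model is the least
distance between two disjoint members.
\end{definition}

Having a $K_4$ minor is a topological property, and the gap is always positive. A
topological copy of $K_4$ has a $K_4$ minor: cut each edge into three arcs, let
the $E_{ij}$ be the middle arcs, and let the $V_i$ be the four remaining triods.

\subsection{Polygonal models}

\begin{definition}
A \emph{polygonal model} is a copy $G\subseteq\C$ of $K_4$, with vertices
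$v_0,\dots,v_3$ and polygonal edges $e_{ij}=e_{ji}$, together with a model
$(V_i,E_{ij})$ of $K_4$ in $G$ such that
\[
v_i\in V_i\qquad\text{and}\qquad e_{ij}\subseteq V_i\cup E_{ij}\cup V_j .
\]
\end{definition}

\begin{lemma}\label{lem:approx}
Let $X\subseteq\C$ contain a model of $K_4$ with gap $g$, and let $0<\eps<g/2$.
Then the $\eps$-neighborhood of $X$ contains a polygonal model with gap at least
$g-2\eps$.
\end{lemma}

\begin{proof}
Let $V_i'$ and $E_{ij}'$ be the open $\eps$-neighborhoods of the members of the
model. These are connected open sets, and those that come from disjoint members
are at distance at least $g-2\eps$.

In each $E'_{ij}$ choose a polygonal arc from a point of $V_i$ to a point of
$V_j$. In each $V_i'$ choose a connected finite union of segments $S_i$ that
contains the three endpoints lying in $V_i$. Now replace the arc in $E_{ij}'$ by
a subarc $A_{ij}$ that goes from $S_i$ to $S_j$ and meets $S_i\cup S_j$ only at
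its endpoints. The three new endpoints in $S_i$ are distinct, because the sets
$E_{ij}'$ are pairwise disjoint. A minimal tree $T_i\subseteq S_i$ containing them
consists of three arcs that join a point $v_i$ to these endpoints and meet only
at $v_i$; one of the three arcs may be a point. The union of the $T_i$ and the
$A_{ij}$ is a polygonal copy of $K_4$, and $(T_i,A_{ij})$ is the required model.
\end{proof}

\begin{notation}\label{not:G}
Let $G$ be a polygonal model with gap $g$. Denote by $\Delta_k$ the simple closed
curve formed by the three edges that do not contain $v_k$. By Euler's formula
$\C\setminus G$ has four components, and their boundaries are the four curves
$\Delta_k$. Let $F_k$ be the component with boundary $\Delta_k$. We number the
vertices so that $F_0$ is the unbounded component. Thus $F_1,F_2,F_3$ are open
topological discs.

For $j\in\{1,2,3\}$ let $s_j=e_{0j}$, oriented from $v_0$ to $v_j$, and put
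\[
\Theta_0=s_1\cup s_2\cup s_3 .
\]
For $j,k\in\{1,2,3\}$ define an arc $P_k^j$, oriented from $v_0$ to $v_k$, by
$P_k^k=s_k$ and $P_k^j=s_j\cup e_{jk}$ for $j\ne k$. For fixed $k$ these three
arcs meet only at $v_0$ and $v_k$, so
\[
\Theta_k=P_k^1\cup P_k^2\cup P_k^3
\]
is a theta curve. Note that $\Theta_0\subseteq\Theta_k$.
\end{notation}

\begin{lemma}\label{lem:close}
We have $\dist(V_k,\Delta_k)\ge g$ for every $k$. Moreover, let $e\neq e'$ be
edges of $G$, and let $x\in e$ and $y\in e'$ satisfy $|x-y|<g$. Then $e$ and $e'$
have a common vertex $v_k$, and one of the points $x,y$ is at distance at least
$g$ from $F_k$.
\end{lemma}

\begin{proof}
The curve $\Delta_k$ is covered by members of the model that are disjoint from
$V_k$, which gives the first claim. Since $V_k$ misses $F_k$ and
$\partial F_k=\Delta_k$, we also have $\dist(V_k,F_k)\ge g$.

Write $e=e_{ij}$ and $e'=e_{lm}$. The point $x$ lies in one of $V_i,E_{ij},V_j$,
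and $y$ lies in one of $V_l,E_{lm},V_m$. As $|x-y|<g$, these two members are equal
or intersect. They are not $E_{ij}$ and $E_{lm}$, which are disjoint. In every
other case, one of them is $V_k$ with $k\in\{i,j\}\cap\{l,m\}$.
\end{proof}

\begin{lemma}\label{lem:logs}
Let $j,k\in\{1,2,3\}$.
\begin{enumerate}
\item The function $(x,\zeta)\mapsto\zeta-x$ has a continuous logarithm $L_k$ on
$\Theta_k\times F_k$.
\item If $j\neq k$, the function $(\zeta,\zeta')\mapsto\zeta'-\zeta$ has a
continuous logarithm $M_{jk}$ on $F_j\times F_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both functions take values in $\C\setminus\{0\}$, and it is enough to see that
they are null-homotopic. For the second one this holds because $F_j\times F_k$ is
contractible.

Since $F_k$ is contractible, the first function is homotopic to
$(x,\zeta)\mapsto\zeta_0-x$ for a fixed $\zeta_0\in F_k$. The set
$G\setminus\Theta_k$ is the open edge whose endpoints are neither $v_0$ nor $v_k$,
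and it lies on the boundaries of both $F_k$ and $F_0$. Hence $\zeta_0$ belongs to
the unbounded component of $\C\setminus\Theta_k$. Moving $\zeta_0$ far away within
that component, we obtain a function whose values lie in an open half-plane not
containing $0$.
\end{proof}

\subsection{The exchange cycle}

If $f:A\to\C\setminus\{0\}$ is continuous and $c$ is an integral $1$-cycle in $A$,
we write $\wind(f,c)\in\Z$ for the winding number of $f$ along $c$. It depends
only on the homology class of $c$ in $A$. It satisfies
$\wind(ff',c)=\wind(f,c)+\wind(f',c)$, and it vanishes if $f$ has a continuous
logarithm on the support of $c$.

We keep Notation~\ref{not:G} and work with cellular chains in $G\times G$, whose
points we write as $(x,y)$. For $j,l\in\{1,2,3\}$ let
\[
(a_{jl})=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},
\qquad
\eta_0=\sum_{j,l}a_{jl}\;s_j\times s_l .
\]
The rows and columns of $(a_{jl})$ add up to zero. So the terms containing $v_0$
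cancel in the boundary of $\eta_0$, and we obtain the \emph{exchange cycle}
\begin{equation}\label{eq:c}
c=\partial\eta_0=\sum_{j,l}a_{jl}\,(v_j\times s_l-s_j\times v_l).
\end{equation}
Part (2) of the next lemma is the computation of the Wu number, and part (3) is
the relation in a theta curve mentioned in the introduction. We include the short
proofs.

\begin{lemma}\label{lem:cycle}
The exchange cycle has the following properties.
\begin{enumerate}
\item On its support, $|x-y|\ge g$.
\item $\wind(y-x,c)=\pm1$.
\item For each $k\in\{0,1,2,3\}$ we have $c=\partial\eta_k$, where $\eta_k$ is an
integral combination of products $e\times e'$ of two different edges of $G$ that
lie in $\Theta_k$ and either are disjoint or have $v_k$ as their common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\ne l$ we have $v_j\in V_j$ and $s_l\subseteq\Delta_j$, so
Lemma~\ref{lem:close} applies.

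(2) Shorten the three arcs $s_j$ continuously, keeping their common endpoint
$v_0$, until they become straight segments. This moves $c$ through cycles that
avoid the diagonal, so we may assume that $s_j$ is the segment from $v_0$ to
$v_0+u_j$. After a reflection, which only changes the sign, we may also assume
that $u_1,u_2,u_3$ are in counterclockwise order. Let $\theta_j\in(0,2\pi)$ be the
angle from $u_j$ to $u_{j+1}$, with indices modulo $3$.

The chain $v_j\times s_l-s_j\times v_l$ is a path along which $y-x$ goes from
$-u_j$ to $u_l$ inside the convex cone spanned by these two vectors. Hence the
argument of $y-x$ changes by $\theta_j-\pi$ along the term with indices $(j,j+1)$,
and by $\pi-\theta_j$ along the term with indices $(j+1,j)$. Taking the signs
in~\eqref{eq:c} into account, the total change is
$2\sum_j(\theta_j-\pi)=-2\pi$.

(3) The chain $\eta_0$ has the required form. For $k\neq0$ let
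$\sigma_k=\sum_{j,l}a_{jl}\,P^j_k\times P^l_k$. The three arcs $P_k^j$ have the
same boundary $v_k-v_0$, and the rows and columns of $(a_{jl})$ add up to zero, so
$\partial\sigma_k=0$. Put $\eta_k=\eta_0-\sigma_k$. Then $\partial\eta_k=c$, and
all the terms $s_j\times s_l$ cancel in $\eta_k$. Each remaining term is a product
of two edges that belong to different arcs $P_k^j$ and do not both contain $v_0$.
Two such edges can meet only at $v_k$.
\end{proof}

\section{Main Results}\label{sec:main}

This section has four parts. The first treats polygonal models and contains the
main argument, and the second deduces Theorem~I. The third proves Theorem~II, and
the fourth proves Theorem~III.

\subsection{The polygonal case}

\begin{proposition}\label{prop:polygonal}
Let $G$ be a polygonal model with gap $g$, and let $Q$ be a set of four points.
Then $G$ contains a direct copy of $Q$ of diameter at least $g$.
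\end{proposition}

\begin{proof}
We use Notation~\ref{not:G}. After a direct similarity we may assume that
$Q=\{0,1,\alpha,\beta\}$ and $\diam Q=1$. For $(x,y)\in G\times G$ put
\[
b=y-x,\qquad z=x+\alpha b,\qquad w=x+\beta b .
\]
The set $\{x,y,z,w\}$ has diameter $|b|$, and it is a direct copy of $Q$ if
$b\ne0$. Let
\[
B=\{(x,y)\in G\times G: z\in G\text{ and }w\in G\}.
\]
This compact set contains the diagonal. Assume that the proposition fails, so
that $|b|<g$ on $B$. Put
\[
O=(G\times G)\setminus B,\qquad O_k=O\cap(\Theta_k\times\Theta_k)\quad(0\le k\le3).
\]
Then $b$ does not vanish on $O$, and $O_0\subseteq O_k$ for every $k$. By
Lemma~\ref{lem:cycle}(1), the exchange cycle $c$ lies in $O_0$.

\medskip
\emph{Step 1. For each $k\in\{0,1,2,3\}$, the cycle $c$ is homologous in $O_k$ to
a cycle $c_k$ on whose support $z\notin F_k$ and $w\notin F_k$.}

Subdivide $G$ so finely that $|b|<g$ on every closed $2$-cell of $G\times G$ that
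meets $B$. Let $\nu_k$ be the part of the subdivided chain $\eta_k$ carried by the
$2$-cells that meet $B$, and let $c_k=\partial\nu_k$. The chain $\eta_k-\nu_k$
lies in $O_k$, and
\[
c_k=c-\partial(\eta_k-\nu_k).
\]
So $c_k$ is a cycle in $O_k$, homologous there to $c$.

A point $(x,y)$ in the support of $c_k$ satisfies $|b|<g$, and it lies in one of
the products $e\times e'$ of Lemma~\ref{lem:cycle}(3). By Lemma~\ref{lem:close}
the edges $e$ and $e'$ have a common vertex, which must be $v_k$, and one of $x,y$
is at distance at least $g$ from $F_k$. Since $\{x,y,z,w\}$ has diameter less than
$g$, neither $z$ nor $w$ lies in $F_k$.

\medskip
\emph{Step 2. Three ways of taking the logarithm of $b$.}

We have $z-x=\alpha b$, $w-x=\beta b$ and $w-z=(\beta-\alpha)b$. Fix logarithms of
the nonzero numbers $\alpha$, $\beta$ and $\beta-\alpha$. For $j,l\in\{1,2,3\}$,
Lemma~\ref{lem:logs} gives the following continuous logarithms of $b$:
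\begin{align*}
\lambda_j&=L_j(x,z)-\log\alpha, &&\text{where } x\in\Theta_j,\ z\in F_j;\\
\mu_l&=L_l(x,w)-\log\beta, &&\text{where } x\in\Theta_l,\ w\in F_l;\\
\rho_{jl}&=M_{jl}(z,w)-\log(\beta-\alpha),
  &&\text{where } z\in F_j,\ w\in F_l,\ j\neq l.
\end{align*}
For $k\in\{1,2,3\}$ let $W_k=\{(x,y)\in O_k: z\notin G\text{ and }w\notin G\}$, and
define $\varphi_k$ on $W_k$ by
\[
\varphi_k=
\begin{cases}
\mu_k-\lambda_k & \text{if } z\in F_k,\ w\in F_k,\\
\mu_k-\rho_{jk} & \text{if } z\in F_j,\ w\in F_k,\ j\notin\{0,k\},\\
\rho_{kl}-\lambda_k & \text{if } z\in F_k,\ w\in F_l,\ l\notin\{0,k\},\\
0&\text{otherwise.}
\end{cases}
\]
Every term is defined, because $x\in\Theta_k$ on $W_k$. The faces that contain $z$
and $w$ are locally constant on $W_k$, so $\varphi_k$ is continuous. Its values
lie in $2\pi i\Z$, since each nonzero one is a difference of two logarithms of
$b$. If $(x,y)\in O_0$, $z\in F_j$ and $w\in F_l$, with $j,l\neq0$, then
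\begin{equation}\label{eq:sum}
\varphi_1+\varphi_2+\varphi_3=\mu_l-\lambda_j .
\end{equation}
Indeed, for $j=l$ only $\varphi_j$ contributes, and for $j\ne l$ the sum is
$(\rho_{jl}-\lambda_j)+(\mu_l-\rho_{jl})$.

\medskip
\emph{Step 3. Each bounded face contributes zero.}

The sets $\{z\in G\}$ and $\{w\in G\}$ are relatively closed in $O$, and they are
disjoint in $O$ by the definition of $B$. Choose a continuous function
$\chi:O\to[0,1]$ that equals $1$ on a neighborhood of the first set and $0$ on a
neighborhood of the second. For $k\in\{1,2,3\}$ define
$\psi_k:O_k\to\C\setminus\{0\}$ by
\[
\psi_k=\exp(\chi\varphi_k)\ \text{ on } W_k,\qquad
\psi_k=1\ \text{ on } O_k\setminus W_k .
\]
Near a point of $O_k\setminus W_k$ the function $\chi$ is identically $0$ or
identically $1$. As $\varphi_k$ takes values in $2\pi i\Z$, it follows that
$\psi_k=1$ near that point. Hence $\psi_k$ is continuous.

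On the support of $c_k$ neither $z$ nor $w$ lies in $F_k$, so $\psi_k=1$ there. By
Step~1, the cycles $c_0$, $c$ and $c_k$ are homologous in $O_k$. Therefore
\begin{equation}\label{eq:zero}
\wind(\psi_k,c_0)=\wind(\psi_k,c_k)=0\qquad(k=1,2,3).
\end{equation}

\medskip
\emph{Step 4. The three contributions add up to a full turn.}

Let $K\subseteq O_0$ be the support of $c_0$. On $K$ neither $z$ nor $w$ lies in
$F_0$, and $x$ lies in all three theta curves. So $\lambda_1,\lambda_2,\lambda_3$
together define a continuous function $\lambda$ on $K\cap\{z\notin G\}$, and
$\mu_1,\mu_2,\mu_3$ define a continuous function $\mu$ on $K\cap\{w\notin G\}$.
Put
\[
h=(1-\chi)\lambda+\chi\mu ,
\]
where a term with coefficient zero is read as zero. By the choice of $\chi$, the
function $h$ is defined and continuous on all of $K$. We claim that
\[
e^h=b\,\psi_1\psi_2\psi_3\qquad\text{on }K .
\]
Where $z\notin G$ and $w\notin G$ we have $h=\lambda+\chi(\mu-\lambda)$, and the
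claim follows from~\eqref{eq:sum}. At any other point of $K$, the value of $h$ is
$\lambda$ or $\mu$, so $e^h=b$, while $\psi_1=\psi_2=\psi_3=1$.

Thus $b\,\psi_1\psi_2\psi_3$ has winding number zero along $c_0$,
and~\eqref{eq:zero} gives $\wind(b,c_0)=0$. On the other hand,
$\wind(b,c_0)=\wind(b,c)=\pm1$ by Step~1 and Lemma~\ref{lem:cycle}(2). This
contradiction proves the proposition.
\end{proof}

\subsection{Continua with a $K_4$ minor}

The lower bound in Proposition~\ref{prop:polygonal} does not depend on the number
or the length of the segments of $G$, so it passes to the limit.

\begin{theorem}\label{thm:size}
Let $X\subseteq\C$ be a compact set that contains a model of $K_4$ with gap $g$.
For every set $Q$ of four points, $X$ contains a direct copy of $Q$ of diameter at
least $g$.
\end{theorem}

\begin{proof}
Assume that $\diam Q=1$. By Lemma~\ref{lem:approx} and
Proposition~\ref{prop:polygonal}, for every large $n$ there is a copy $a_n+b_nQ$
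in the $1/n$-neighborhood of $X$ with $|b_n|\ge g-2/n$. The sequence $(a_n,b_n)$
is bounded. If $(a,b)$ is one of its limit points, then $|b|\ge g$ and
$a+bQ\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem I]
An embedding $\gamma:X\to\C$ carries a model of $K_4$ in $X$ to a model of $K_4$
in $\gamma(X)$. Apply Theorem~\ref{thm:size} to $\gamma(X)$.
\end{proof}

\begin{corollary}
Each of the following continua inscribes every quadrilateral, and in particular
squares and rectangles of every aspect ratio: the graph $K_4$, the Sierpi\'nski
carpet, the Sierpi\'nski gasket, and some plane continuum that contains no arc.
\end{corollary}

\begin{proof}
The carpet contains a topological copy of every one-dimensional plane
continuum~\cite{Sierpinski}, hence of $K_4$.

For the gasket, let $pqr$ be one of the three triangles kept in the first step of
its construction, with $qr$ a side of the central hole. Consider the polygon that
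goes from $q$ to $r$ through the midpoints of $pq$ and $pr$, and returns along the
other two sides of the central hole. Join the midpoint of $qr$ by segments to $q$
and to those two midpoints. The result is a copy of $K_4$ in the gasket.

Finally, a connected open subset of the plane contains a pseudo-arc through any
given finite set of its points. So we may replace the ten members of a polygonal
model by pseudo-arcs that lie in small neighborhoods of them and have the same
pattern of intersections. By Baire's theorem, an arc in their union would have a
subarc in one of the pseudo-arcs, which is impossible.
\end{proof}

\subsection{Continua that contain no $K_4$}

Finite graphs without $K_4$ are built by connections in series and in
parallel~\cite{Duffin}. We first establish a version of this description for
locally connected continua. Then we use it to construct an embedding in which any
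four points lie almost on two parallel lines.

We need three classical facts about a locally connected continuum $X$,
see~\cite[Chapters I, II and IV]{Whyburn}.
\begin{enumerate}
\item[(W1)] $X$ is uniformly locally connected, and the components of its open
subsets are open and arcwise connected.
\item[(W2)] The closure of a connected open set with finite boundary is a locally
connected continuum.
\item[(W3)] Two points that are not separated by any third point lie on a simple
closed curve.
\end{enumerate}

Until the end of the proof of Proposition~\ref{prop:flat}, $(X,d)$ denotes a
nondegenerate locally connected continuum that has no cut point and contains no
topological copy of $K_4$.

\begin{lemma}\label{lem:null}
Let $r>0$. A family of pairwise disjoint connected open subsets of $X$, each of
diameter at least $r$ and with at most two boundary points, is finite.
\end{lemma}

\begin{proof}
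A connected set of diameter at least $r$ is not covered by two open balls of
radius $r/5$. So each member $U$ of the family has a point $p_U$ at distance at
least $r/5$ from $\partial U$. By (W1) there is $\delta>0$ such that any two points
at distance less than $\delta$ lie in a connected set of diameter less than $r/5$.
Then $U$ contains the $\delta$-ball about $p_U$. The points $p_U$ are therefore
$\delta$-separated, and $X$ is compact.
\end{proof}

Let $s\neq t$ be points of $X$. Since $X$ has no cut point, every component $U$ of
$X\setminus\{s,t\}$ has boundary exactly $\{s,t\}$. By (W2) and (W1), $\overline U$
contains an arc from $s$ to $t$. By Lemma~\ref{lem:null} there are finitely many
such components.

\begin{definition}
A \emph{piece} with \emph{terminals} $s,t$ is a set $Y$ that is the union of
$\{s,t\}$ and of one or more components of $X\setminus\{s,t\}$. It is
\emph{simple} if it contains just one component. We denote by $C(Y)$ the
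intersection of all the arcs from $s$ to $t$ in $Y$. This is a compact set that
contains $s$ and $t$.
\end{definition}

\begin{lemma}\label{lem:split}
\leavevmode
\begin{enumerate}
\item There are points $s\neq t$ such that $X\setminus\{s,t\}$ is disconnected.
\item A piece $Y\neq X$ with terminals $s,t$ is simple if and only if
$C(Y)\neq\{s,t\}$.
\item Let $Y\neq X$ be a piece with terminals $s,t$, and let
$m\in C(Y)\setminus\{s,t\}$. Then $Y=Y'\cup Y''$, where $Y'$ is a piece with
terminals $s,m$ and $Y''$ is a piece with terminals $m,t$. Moreover
$Y'\cap Y''=\{m\}$ and $C(Y)=C(Y')\cup C(Y'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (W3) there is a simple closed curve $\Gamma\subseteq X$. If $X=\Gamma$ we
are done. Otherwise let $U$ be a component of $X\setminus\Gamma$. Its boundary lies
in $\Gamma$ and has at least two points. Suppose that it has three. In disjoint
connected open neighborhoods of them, (W1) gives three arcs that start in $U$ and
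leave $U$ only at their last points $p_1,p_2,p_3\in\Gamma$. As $U$ is arcwise
connected, $U\cup\{p_1,p_2,p_3\}$ contains a simple triod with endpoints
$p_1,p_2,p_3$. Together with $\Gamma$ it forms a $K_4$, which is excluded. So
$\partial U$ consists of two points, and they disconnect $X$.

(2) If $Y$ contains two components, it contains two arcs from $s$ to $t$ that meet
only at their endpoints, so $C(Y)=\{s,t\}$. Now let $Y=\overline U$ be simple, and
suppose that $C(Y)=\{s,t\}$. Then no point separates $s$ from $t$ in $Y$. By (W2)
and (W3) there is a simple closed curve $\Gamma\subseteq Y$ through $s$ and $t$.
The two components of $\Gamma\setminus\{s,t\}$ lie in $U$, so they are joined by an
arc in $U$ that meets $\Gamma$ only at its endpoints. Since $Y\neq X$, there is also
an arc from $s$ to $t$ that meets $Y$ only at its endpoints. These two arcs and
$\Gamma$ form a $K_4$, a contradiction.

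(3) By (2) the piece $Y$ is simple, so it is a locally connected continuum. By
(W1) the points $s$ and $t$ lie in different components $D_s$ and $D_t$ of
$Y\setminus\{m\}$. A third component would be open and closed in $X\setminus\{m\}$,
and $m$ would be a cut point. Hence $Y$ is the union of $Y'=D_s\cup\{m\}$ and
$Y''=D_t\cup\{m\}$. The set $D_s\setminus\{s\}$ is nonempty, open and closed in
$X\setminus\{s,m\}$, so $Y'$ is a piece, and likewise $Y''$. The arcs from $s$ to
$t$ in $Y$ are exactly the unions of an arc from $s$ to $m$ in $Y'$ and an arc from
$m$ to $t$ in $Y''$. This gives the formula for $C(Y)$.
\end{proof}

We now define finite covers of $X$ by pieces, which we call \emph{generations}.
Generation $0$ consists of $X$, with the terminals given by
Lemma~\ref{lem:split}(1). Generation $n+1$ is obtained by replacing each piece $Y$
of generation $n$, with terminals $s,t$, by its \emph{children}, which are defined
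as follows.

\emph{Parallel splitting.} If $Y$ is not simple, it has two children, both with
terminals $s,t$. One contains a single component of $Y\setminus\{s,t\}$, and the
other contains the remaining components. This rule applies to $X$, so all later
pieces differ from $X$.

\emph{Series splitting.} If $Y$ is simple, fix an arc from $s$ to $t$ in $Y$, and
cut it into finitely many subarcs of diameter less than $1/n$. Mark the first and
the last point of $C(Y)$ in each subarc that meets $C(Y)$, and also mark one point
of $C(Y)\setminus\{s,t\}$. Let $s=m_0,m_1,\dots,m_N=t$ be the marked points in their
order along the arc, so that $N\ge2$. Repeated use of Lemma~\ref{lem:split}(3) cuts
$Y$ into a chain of $N$ pieces with terminals $m_{i-1},m_i$, and these are the
children. For each $i$, either $d(m_{i-1},m_i)<1/n$, or no point of $C(Y)$ lies
strictly between $m_{i-1}$ and $m_i$. In the second case the $i$-th child is not
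simple, by Lemma~\ref{lem:split}(2) and~(3).

By induction, two different pieces of the same generation meet only in common
terminals. A \emph{branch} is a sequence $Y_0\supseteq Y_1\supseteq\cdots$ in which
$Y_0=X$ and $Y_{n+1}$ is a child of $Y_n$.

\begin{lemma}\label{lem:mesh}
Every branch undergoes infinitely many series splittings. The largest diameter of
a piece of generation $n$ tends to zero.
\end{lemma}

\begin{proof}
A parallel splitting lowers the finite number of components in a piece, which
proves the first claim. For the second, by K\"onig's lemma, it suffices to show that
the intersection $Y_\infty$ of any branch $(Y_n)$ is a point.

Let $s_n,t_n$ be the terminals of $Y_n$, and suppose that $d(s_n,t_n)\ge r>0$ for
all $n$. Then from some moment on, each series splitting in the branch is followed
by a parallel one, so there are infinitely many parallel splittings. At each of
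them, $Y_n\setminus Y_{n+1}$ contains a component of $X\setminus\{s_n,t_n\}$. These
components are pairwise disjoint and have diameter at least $r$, contrary to
Lemma~\ref{lem:null}.

Hence, along a subsequence, $s_n$ and $t_n$ converge to the same point
$p\in Y_\infty$. Let $q\in Y_\infty\setminus\{p\}$, and take a connected open
neighborhood of $q$ whose closure misses $p$. For infinitely many $n$ it misses
$\{s_n,t_n\}\supseteq\partial Y_n$, and so it lies in $Y_n$. Thus
$Y_\infty\setminus\{p\}$ is open and closed in the connected set $X\setminus\{p\}$.
It is not the whole set because $Y_1\ne X$. Therefore it is empty.
\end{proof}

Call a set $Z\subseteq\R^2$ \emph{$\eps$-flat} if every subset $A\subseteq Z$ with
four points lies within distance $\eps\diam A$ of the union of two horizontal
lines.

\begin{proposition}\label{prop:flat}
For $0<\eps\le1/4$ there is an embedding of $X$ into $\R^2$ whose image is
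$9\eps$-flat.
\end{proposition}

\begin{proof}
In this proof $(x,y)$ are the real coordinates of the plane. For a compact interval
$J$ let $\delta_J(x)=\dist(x,\R\setminus J)$. Given a Lipschitz function
$f:J\to\R$ and a number $\tau>0$, consider the \emph{lens}
\[
\Lambda(J,f,\tau)=\{(x,y):x\in J,\ |y-f(x)|\le\tau\,\delta_J(x)\}.
\]
We call the graph of $f$ its \emph{spine}, and the endpoints of the spine its
\emph{tips}.

\medskip
\emph{The embedding.} We assign a lens to each piece, the first terminal
corresponding to the left tip and the second to the right tip. To $X$ we assign
$\Lambda([0,1],0,\eps)$. Suppose that $Y$ has the lens $\Lambda(J,f,\tau)$. If $Y$
is split in series into $N$ children, cut $J$ into $N$ equal intervals $J_i$, and
assign to the children, in order, the lenses $\Lambda(J_i,f|_{J_i},\tau)$. If $Y$
is split in parallel, assign to its two children the lenses
\[
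\Lambda\bigl(J,\ f\pm\tfrac{\tau}{2}\delta_J,\ \eps\tau\bigr).
\]
In both cases the new lenses lie in the old one. The inequality
$\operatorname{Lip}(f)+\tau\le\eps$ is preserved, so all the spines are graphs of
$\eps$-Lipschitz functions.

By induction, two different lenses of the same generation meet only in common
tips, and the correspondence between terminals and tips is a bijection. Hence two
pieces of the same generation intersect if and only if their lenses do. By the first
part of Lemma~\ref{lem:mesh} and K\"onig's lemma, the largest diameter of a lens of
generation $n$ tends to zero.

Let $Z$ be the set of points that lie in some lens of every generation. For $p\in X$
choose a branch with intersection $\{p\}$, and let $\gamma(p)\in Z$ be the point
common to the lenses of that branch. The pieces of generation $n$ that contain $p$
cover a neighborhood of $p$, and their lenses meet pairwise. It follows that
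$\gamma$ is well defined and continuous. If $p\ne q$, then by Lemma~\ref{lem:mesh}
their branches eventually consist of disjoint pieces, whose lenses are disjoint. So
$\gamma:X\to Z$ is an embedding. It remains to show that $Z$ is $9\eps$-flat.

\medskip
\emph{Vertical sections.} A point of $Z$ that lies in a lens also lies in one of the
children of that lens. Let $A'$ be a finite subset of $Z$ on a vertical line
$x=x_0$, with diameter $H>0$. Take a lens $\Lambda(J,f,\tau)$ of the largest possible
generation that contains $A'$. It is not split in series, since then one of its
children would contain $A'$. So it is split in parallel, and $A'$ meets both children.
The children cut the line $x=x_0$ in two segments of length $2\eps\tau\delta_J(x_0)$,
whose distance from each other is $(1-2\eps)\tau\delta_J(x_0)\le H$. Therefore $A'$
is the union of two sets of diameter at most $2\eps H/(1-2\eps)\le4\eps H$. This is
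trivially true also when $H=0$.

\medskip
\emph{Arbitrary quadruples.} Every point $p\in Z$ lies on the graph of an
$\eps$-Lipschitz function $[0,1]\to\R$ whose graph is contained in $Z$. To see this,
start with the first lens. At each step replace every current lens by all its children
if it is split in series, and by one child if it is split in parallel, always keeping
a lens that contains $p$. At every stage the spines of the current lenses form the
graph of an $\eps$-Lipschitz function on $[0,1]$, and these functions converge
uniformly to the required one.

Now let $A\subseteq Z$ have four points and diameter $D$. Slide the points along such
graphs to the vertical line through one of them. Their heights change by at most
$\eps D$, and the resulting set $A'\subseteq Z$ has diameter
$H\le(1+2\eps)D\le2D$. By the previous step, $A'$ is the union of two sets of diameter
at most $8\eps D$. So $A$ lies within distance $9\eps D$ of two horizontal lines.
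\end{proof}

\begin{proof}[Proof of Theorem II]
Theorem~I shows that (a) implies (b), and clearly (b) implies (c). Assume that (a)
fails, and let $Q$ be a quadrilateral that is not contained in two parallel lines.

If $X$ is a finite graph, subdivide it to get a simple graph with at least three
vertices, and add edges as long as no topological $K_4$ appears. The resulting graph
is obtained from triangles by pasting along edges~\cite[Proposition~7.3.1]{Diestel},
so it has no cut point. (For $K_4$, whose degrees are three, minors and topological
minors of graphs agree.) Thus in both cases $X$ is contained in a continuum to which
Proposition~\ref{prop:flat} applies, and $X$ has embeddings with $\eps$-flat image for
every $\eps>0$.

For each direction and each partition of $Q$ into two parts, one of the parts has an
orthogonal projection of positive diameter onto that direction. By compactness these
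diameters have a positive lower bound. Hence, for small $\eps$, no copy $Q'$ of $Q$
lies within distance $\eps\diam Q'$ of two parallel lines. An $\eps$-flat set then
contains no copy of $Q$, so (c) fails.
\end{proof}

\subsection{Polygons with five or more vertices}

A similarity has four real parameters, so five points impose one condition too many
on a one-dimensional set. We combine this count with Baire's theorem.

\begin{proof}[Proof of Theorem III]
We may assume that the polygon is $P=\{\zeta_1,\dots,\zeta_5\}$, and that the
continuum $X$ lies in the interior of a closed square $R$. Since $X$ is
one-dimensional, it is nowhere dense. Let $\mathcal H$ be the group of homeomorphisms
of $R$ that fix $\partial R$ pointwise. With the topology of uniform convergence it is
completely metrizable. For $r>0$ let $\mathcal U_r$ be the set of all $h\in\mathcal H$
such that $h(X)$ contains no direct copy of $P$ of diameter at least $r$. This set is
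open by compactness. We show that it is dense.

Let $h\in\mathcal H$, and let $\kappa=\min_{i\neq j}|\zeta_i-\zeta_j|/\diam P$. Take a
triangulation of $R$ with edges shorter than $\kappa r/3$, so fine that the triangles
that meet $h(X)$ are disjoint from $\partial R$. Let $\Gamma$ be the union of the edges
of those triangles. Move the vertices of $\Gamma$ slightly, and extend linearly over
the triangles to obtain $f_1\in\mathcal H$.

If $f_1(\Gamma)$ contains a direct copy of $P$ of diameter at least $r$, then its five
points lie on five pairwise disjoint edges. Consider the positions of the ten endpoints
of five segments whose lines pass through $a+b\zeta_1,\dots,a+b\zeta_5$, respectively,
for some $a,b\in\C$. They are described smoothly by $4+5\cdot3=19$ real parameters:
$a$ and $b$, and for each segment a direction and the positions of its two endpoints on
its line. So they form a set of measure zero in $\R^{20}$. As there are finitely many
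choices of five edges, we can choose $f_1$ arbitrarily close to the identity so that
$f_1(\Gamma)$ contains no direct copy of $P$ of diameter at least $r$. By compactness,
some neighborhood $N$ of $f_1(\Gamma)$ has the same property.

Each triangle that meets $h(X)$ contains a disc that misses $h(X)$. Expanding these
discs until they almost fill their triangles, we obtain $f_2\in\mathcal H$ that
preserves every triangle and maps $h(X)$ into the neighborhood $f_1^{-1}(N)$ of
$\Gamma$. Then $f_1f_2h\in\mathcal U_r$. This homeomorphism is as close to $h$ as we
wish, provided that the triangulation is fine and $f_1$ is close to the identity.

By Baire's theorem, some $h\in\mathcal H$ belongs to all the sets $\mathcal U_{1/n}$ and
to all the corresponding sets for the mirror image of $P$. Then $h(X)$ contains no copy
of $P$.
\end{proof}

\section{Conclusions and further questions}\label{sec:end}

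Theorems I and III together determine which shapes can be forced by the topology of a
curve.

\begin{corollary}
A polygon is inscribed by some one-dimensional plane continuum if and only if it has at
most four vertices. In that case it is inscribed by $K_4$.
\end{corollary}

Theorem~II also explains why the method cannot reach the circle. The proof of Theorem~I
treats all quadrilaterals alike, whereas a graph without $K_4$ can inscribe only
quadrilaterals contained in two parallel lines. For such graphs a proof must use
something special to the shape. We close with three questions in this direction.

\begin{enumerate}
\item Does the theta curve inscribe squares? This would follow from a positive solution
of the square peg problem, and it might be easier.

\item Given a trapezoid that is not isosceles, which finite graphs inscribe it?

\item Which locally connected plane continua with cut points inscribe every
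quadrilateral? Such a continuum may contain no $K_4$ and yet contain arbitrarily small
simple closed curves, each with three disjoint arcs of a fixed size attached. Does this
configuration already force every quadrilateral?
\end{enumerate}

\end{document}
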